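# The non-cyclic graph determines every finite simple group

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2007 Abdollahi and Mohammadi Hassanabadi conjectured that every finite non-abelian simple group is determined by its non-cyclic graph, and asked whether this graph always determines the order of the group. We prove the conjecture. More generally, two finite groups with isomorphic non-cyclic graphs have the same number of elements of each order, unless they form an explicit pair of nilpotent groups arising from a counterexample to Goormaghtigh's conjecture. It follows that the non-cyclic graph determines nilpotency, and determines the order of every non-nilpotent group.

## 1. Introduction

The *cycliciser* of a group $G$ is the central subgroup
$$\operatorname{Cyc}(G)=\{x\in G:\langle x,y\rangle\text{ is cyclic for all }y\in G\}.$$
The *non-cyclic graph* $\Gamma_G$ has vertex set $G\setminus\operatorname{Cyc}(G)$, and $x,y$ are adjacent when $\langle x,y\rangle$ is not cyclic. It is obtained from the enhanced power graph by deleting the dominating vertices and taking the complement. The number of deleted vertices is not recorded, so the graph does not display $|G|$ or any element order.

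If $\Gamma_H$ is finite and non-empty, then $H$ is finite, since the vertex set contains a coset of $\operatorname{Cyc}(H)$. We therefore consider only finite groups.

### The problems and previous results

Abdollahi and Mohammadi Hassanabadi [2] posed the following.

**Conjecture** ([2, Conjecture 8.13]). If $G$ is a finite non-abelian simple group and $\Gamma_H\cong\Gamma_G$, then $H\cong G$.

**Question** ([2]). If $G$ and $H$ are finite non-cyclic groups with $\Gamma_G\cong\Gamma_H$, must $|G|=|H|$?

They proved the conjecture for several families. These include the alternating groups and the groups of Lie type with disconnected prime graph, apart from $B_n$, $C_n$ and $D_n$ ($n$ even), for which the recognition theorem of [9] was not yet available. They proved that nilpotency passes from $G$ to $H$ if both cyclicisers are trivial. They also classified the groups whose non-cyclic graph is regular.

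I know of no later resolution of the conjecture or the question. The analogous conjecture for the non-commuting graph was proved by Solomon and Woldar [7].

### New results

**Theorem A.** Let $G$ and $H$ be finite non-cyclic groups with $\Gamma_G\cong\Gamma_H$. Put $c=|\operatorname{Cyc}(G)|$ and $d=|\operatorname{Cyc}(H)|$, and assume $c\le d$. Then one of the following holds.

**(i)** $c=d$. In this case $G$ and $H$ have isomorphic enhanced power graphs and the same number of elements of each order.

**(ii)** $G\cong P\times C_c$ and $H\cong R\times C_d$, where $P$ has order $p^u$ and exponent $p$, and $R$ has order $r^v$ and exponent $r$. Here $p\nmid c$, $r\nmid d$, $c(p-1)=d(r-1)$, and
$$\frac{p^u-1}{p-1}=\frac{r^v-1}{r-1},\qquad p>r\text{ odd primes},\quad r\nmid p-1,\quad v>u\ge3. \tag{1}$$

Conversely, every solution of (1) gives two groups of different orders with isomorphic non-cyclic graphs.

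**Corollary B.** The conjecture is true: every finite non-abelian simple group is determined, among all groups, by its non-cyclic graph.

**Corollary C.** Let $G$ and $H$ be finite non-cyclic groups with $\Gamma_G\cong\Gamma_H$.

1. If $G$ is nilpotent, then so is $H$.
2. If $G$ is not nilpotent, or if $\Gamma_G$ is not regular, then $|G|=|H|$.

These results are unconditional. The examples in (ii) can be read off from the classification of regular non-cyclic graphs in [2]. What is new is that there are no other exceptions.

Goormaghtigh's conjecture asserts that $31$ and $8191$ are the only integers that are repunits of length at least three in two different bases. In both cases one base is $2$, so that conjecture implies that (1) has no solution. I do not prove that (1) has no solution. Theorem A shows that this Diophantine statement is *equivalent* to a positive answer to the Question.

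The proof of Theorem A does not use the classification of finite simple groups. Corollary B uses it through [9]. Section 7 gives a short further application to non-commuting graphs.

### The method

The starting point is the use of simplicial vertices by Bubboloni, Fumagalli and Praeger [4]. They observe that the simplicial vertices of the enhanced power graph are the elements lying in a unique maximal cyclic subgroup. They then study how a maximal cyclic subgroup meets the others: the graph is a cograph exactly when these intersections always form a chain.

We apply this viewpoint to the isomorphism problem. Suppose $c\ne d$ and some intersection is non-trivial. An extremal choice produces a maximal cyclic subgroup whose intersections with the others have a largest member. We count its simplicial elements in both groups and obtain incompatible divisibility conditions. The comparison of differences of subgroup orders, with which this begins, is familiar from work on non-commuting graphs [1].

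## 2. Simplicial subgroups

For a cyclic group $U$, write $U_p$ for its Sylow $p$-subgroup. Following [4], call an element or cyclic subgroup of a group $X$ *simplicial* if it lies in exactly one maximal cyclic subgroup. If $V$ is simplicial and $M$ is that maximal cyclic subgroup, then:

- **(S1)** every element normalising $V$ normalises $M$, and hence every subgroup of $M$;
- **(S2)** if $\langle V,y\rangle$ is cyclic, then $y\in M$. In particular, this holds if $y$ centralises $V$ and has order coprime to $|V|$.

For a cyclic subgroup $K$, let $\mathcal M_K$ be the set of maximal cyclic subgroups containing $K$. Let $N[K]$ be their union, so that $N[K]=\{g:\langle K,g\rangle\text{ is cyclic}\}$.

**Lemma 1.** If the prime $q$ does not divide $|K|$, then $|C_X(K)|_q$ divides $|N[K]|$.

*Proof.* Put $C=C_X(K)$. An element of $C$ lies in $N[K]$ if and only if its $q'$-part does. Fix a $q'$-element $y\in C$. The number of elements of $C$ whose $q'$-part is $C$-conjugate to $y$ equals $|C:C_C(y)|$ times the number of $q$-elements of $C_C(y)$. By Frobenius' theorem the latter number is divisible by $|C_C(y)|_q$. Now sum over the classes of $q'$-elements in $N[K]$. ∎

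Call a maximal cyclic subgroup $\langle x\rangle$ of a $p$-group $P$ *rigid* if $x^p\neq1$ and $x^p$ is simplicial in $P$.

**Lemma 2.** A $p$-group $P$ has at most one rigid subgroup. If $U$ is rigid and $U\ne P$, then $p=2$ and $|P:U|=2$.

*Proof.* Let $U=\langle x\rangle\ne P$ be rigid, and let $V$ be any subgroup of $P$ containing $U$ with index $p$. Then $V$ is not cyclic. By the classification of $p$-groups with a cyclic subgroup of index $p$ [6, I.14.9], $V$ is $C_{|U|}\times C_p$, modular, dihedral, semidihedral or generalised quaternion.

In the first two cases, and when $V\cong Q_8$, there are at least two cyclic subgroups of index $p$ in $V$. Both contain $x^p$, contradicting rigidity.

So $p=2$, and $U$ is the unique cyclic subgroup of index $2$ in $V$. Moreover, the elements of $V\setminus U$ act on $U$ by an exponent congruent to $-1$ modulo $4$. This holds for every choice of $V$, so the natural homomorphism $N_P(U)/U\to(\mathbb Z/4)^\times$ is injective. Hence $N_P(U)=V$.

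As $U$ is characteristic in $V$, we get $N_P(V)=V$, so $P=V$. Every element outside $U$ has order $2$, or has order $4$ and square in $U$. Thus no other subgroup is rigid. ∎

**Lemma 3.** Let $K$ be maximal among the non-simplicial cyclic subgroups of a non-cyclic group $X$; we allow $K=1$. Put $C=C_X(K)$, and write $j(M)=|M:K|$ for $M\in\mathcal M_K$.

**(a)** Let $M,M_1\in\mathcal M_K$ be distinct, and let $p$ be a prime dividing $j(M)$. Suppose $y\in M_1\setminus K$ and $\langle M_p,y\rangle$ is a $p$-group. Then $p$ is the least prime divisor of $j(M)$. If $p^2\mid j(M)$, then $p=2$ and $y^2\in K$.

**(b)** Suppose $j$ is composite and exactly $t\ge1$ members $M$ of $\mathcal M_K$ have $j(M)=j$. Then these members are conjugate in $C$. Moreover, $t\equiv1\pmod{j/q}$, where $q$ is the least prime divisor of $j$.

**(c)** Some two distinct members of $\mathcal M_K$ have the same order.

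*Proof.* Every cyclic subgroup properly containing $K$ is simplicial. There are at least two members of $\mathcal M_K$, and any two meet exactly in $K$.

(a) Put $P=\langle M_p,y\rangle\le C$ and $\Sigma=(P\cap N[K])\setminus K$. The set $\Sigma$ is invariant under conjugation by $P$. It contains $y$ and the generators of $M_p$.

Suppose $\Sigma\cap N_P(M_p)\subseteq M_p$. Then this set generates $M_p$, so $N_P(N_P(M_p))$ normalises $M_p$. This forces $N_P(M_p)=P$, contradicting $y\notin M_p$.

Hence some $z\in\Sigma\setminus M$ normalises $M_p$. It normalises the simplicial subgroup $KM_p$, and therefore $M$. Suppose a prime $\ell<p$ divides $j(M)$. Then $z$ centralises $M_\ell$, since $p\nmid|\operatorname{Aut}(M_\ell)|$. So $\langle K,M_\ell,z\rangle$ is abelian with cyclic Sylow subgroups, and is therefore cyclic. As $KM_\ell$ is simplicial, (S2) gives $z\in M$, a contradiction.

Now suppose $p^2\mid j(M)$. If $W\le P$ is cyclic and properly contains $K_p$, then $KW$ is cyclic and simplicial in $X$, so $W$ is simplicial in $P$. Consequently $M_p$ is rigid in $P$, and Lemma 2 gives $p=2$. If $y^2\notin K$, then $M_1\cap P$ would be a second rigid subgroup of $P$.

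(b) Let $j(M)=j(M_1)=j$, and let $r$ be the largest prime divisor of $j$. After conjugating in $C$, we may assume that $M_r$ and $(M_1)_r$ lie in a common $r$-subgroup. If $M\ne M_1$, apply (a) with $y$ a generator of $(M_1)_r$. Its first assertion shows that $j$ is a power of $r$. Its second then gives $j=2$, a contradiction. This proves conjugacy.

Let $M$ act by conjugation on the other $t-1$ members. Suppose a $p$-element $y\in M\setminus K$ normalises such a member $M_1$. By (a), with the roles exchanged, $p=q$ and $y^q\in K$; the latter is automatic if $q^2\nmid j$. So $|N_M(M_1):K|$ divides $q$, and every orbit has length divisible by $j/q$.

(c) Otherwise every member of $\mathcal M_K$ is normal in $C$. Choose $M,M_1$ with $j(M)>j(M_1)$. If $p\mid j(M)$ and $\ell\mid j(M_1)$ for distinct primes $p,\ell$, then $M_p$ and $(M_1)_\ell$ commute. Thus $KM_p(M_1)_\ell$ is cyclic, forcing $M=M_1$. Hence both indices are powers of one prime $p$, and $p^2\mid j(M)$.

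Write $M_p=\langle x\rangle$, and choose $y\in(M_1)_p\setminus K$ with $y^p\in K$. Since $[x,y]\in K_p$, we have $(xy)^p\in x^pK_p$. Also $K_p\le\langle x^{p^2}\rangle$, so $\langle(xy)^p\rangle=\langle x^p\rangle$. The group $K\langle xy\rangle$ is therefore cyclic and contains the simplicial subgroup $K\langle x^p\rangle$. This gives $xy\in M$, a contradiction. ∎

## 3. Comparing the two groups

Call a subgroup *closed* if it is an intersection of one or more maximal cyclic subgroups. The least closed subgroup is the cycliciser. An element is non-simplicial exactly when it lies in a closed subgroup that is not maximal cyclic.

Suppose any two elements of some set generate a cyclic group. Then the whole set generates a cyclic group: the elements commute, and for each $p$ the subgroups generated by their $p$-parts form a chain. Hence the maximal independent sets of $\Gamma_G$ are the sets $M\setminus\operatorname{Cyc}(G)$ with $M$ maximal cyclic.

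Let $G,H,c,d$ be as in Theorem A, and put
$$X=G/\operatorname{Cyc}(G),\qquad Y=H/\operatorname{Cyc}(H).$$
The preimage in $G$ of a cyclic subgroup of $X$ is cyclic. So the maximal cyclic subgroups of $X$ are the images of those of $G$. In particular, $X$ is non-cyclic and $\operatorname{Cyc}(X)=1$. The same holds for $Y$.

A graph isomorphism therefore induces an isomorphism $K\mapsto K'$ from the poset of closed subgroups of $X$ to that of $Y$. If $S$ is a non-empty union of closed subgroups of $X$, and $S'$ is the corresponding union in $Y$, then counting vertices gives
$$c(|S|-1)=d(|S'|-1). \tag{2}$$

**From now until the end of Section 5, assume $c<d$.** Write $c/d=\alpha/\beta$ in lowest terms. For closed $K$, equation (2) reads
$$\beta|K'|-\alpha|K|=\beta-\alpha. \tag{3}$$
Define
$$\gamma_K=\gcd(\alpha|K|,\beta|K'|),\qquad a_K=\frac{\alpha|K|}{\gamma_K},\qquad b_K=\frac{\beta|K'|}{\gamma_K},\qquad e_K=b_K-a_K=\frac{\beta-\alpha}{\gamma_K}.$$

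**Lemma 4.** Let $K$ be closed, and write $a,b,e$ for $a_K,b_K,e_K$.

**(a)** Let $S$ be $X$, or a non-empty union of closed subgroups containing $K$. Then for some integer $s\ge0$,
$$|S|/|K|=1+bs,\qquad |S'|/|K'|=1+as.$$

**(b)** Write $|X:K|=1+bn$ and $|Y:K'|=1+an$. The greatest common divisor of these indices divides $e$, and their least common multiple exceeds $n^2$.

**(c)** If $K\neq1$, then $a\ge|K'|$ and $a>e$.

**(d)** We have $b\ge\beta$. Every prime divisor of $|K|$ divides $a$ or is less than $\beta$.

*Proof.* By (2), $a(|S|/|K|-1)=b(|S'|/|K'|-1)$. Both brackets are integers and $\gcd(a,b)=1$, which proves (a).

For (b), note that $b(1+an)-a(1+bn)=e$. The least common multiple is thus greater than $abn^2/e>n^2$.

For (c), we have $b>|K'|e$, so $a>(|K'|-1)e$. Also $|K'|\ge2$.

For (d), $\gamma_K$ divides $\beta-\alpha$, so it is less than $\beta$ and coprime to $\beta$. Hence $\beta\mid b$. The last assertion follows from $\alpha|K|=a\gamma_K$. ∎

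## 4. Maximal cyclic subgroups meet trivially

**Proposition 5.** In both $X$ and $Y$, distinct maximal cyclic subgroups intersect trivially.

*Proof.* Suppose not. Among the non-trivial closed subgroups of $X$ that are not maximal cyclic, choose $K$ with $a_K$ as large as possible. Use the notation $a,b,e,n$ of Lemma 4.

If $B>K$ is closed, then $a_B\ge|B'|\ge|B':K'|>a$ by Lemma 4, so $B$ is maximal cyclic. Thus Lemma 3 applies both to $K$ in $X$ and to $K'$ in $Y$.

By Lemma 3(c), choose $M\in\mathcal M_K$ such that the number $t$ of members of $\mathcal M_K$ of order $|M|$ is at least $2$. Write
$$j=|M:K|=1+bs,\qquad j'=|M':K'|=1+as.$$
Also write $|N[K]|/|K|=1+b\nu$, so that $|N[K']|/|K'|=1+a\nu$. Since $\operatorname{Cyc}(X)=1$, we have $N[K]\ne X$. Hence
$$0<n-\nu\le n. \tag{4}$$

**Step 1. At least one of $j,j'$ is prime.**

Suppose both are composite. By the conjugacy in Lemma 3(b), $tj$ divides $|X:K|$ and $tj'$ divides $|Y:K'|$. So $t\gcd(j,j')$ divides $e$.

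Let $h$ and $h'$ be obtained from $j$ and $j'$ by dividing each by its least prime divisor. Then $h\ge\sqrt j>\sqrt a$ and $h'\ge\sqrt{j'}>\sqrt a$. By Lemma 3(b), both divide $t-1>0$. Therefore
$$e\ge t\gcd(j,j')>\operatorname{lcm}(h,h')\gcd(h,h')=hh'>a,$$
contradicting Lemma 4(c).

To treat the two groups together, call $(X,K,b)$ and $(Y,K',a)$ the two *sides*. On a side $(Z,L,f)$ we have $|Z:L|=1+fn$. The subgroup corresponding to $M$ contains $L$ with index $1+fs$. Call the side *prime* if $1+fs$ is prime.

**Step 2. On a prime side, with $q=1+fs$, every prime dividing the order of a non-simplicial element is less than $q$.**

Let $B\ne1$ be closed in $X$ and not maximal cyclic. By Lemma 4 and the choice of $K$, we have $|B'|\le a_B\le a<j'$. Also, every prime divisor of $|B|$ is at most $a$ or less than $\beta\le b$, and so is less than $j$. This proves the assertion for either side.

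On a prime side, each of our $t$ subgroups therefore has the form $L\times Q$ with $|Q|=q$, and its non-simplicial elements are exactly those of $L$.

Let $\mathcal T_X$ be the set of all maximal cyclic subgroups of $X$ of order $|M|$ whose non-simplicial elements form a subgroup of order $|K|$. Define $\mathcal T_Y$ similarly, using $|M'|$ and $|K'|$. The defining condition says that there is a largest proper closed subgroup and that it has the given order. So $\mathcal T_X$ and $\mathcal T_Y$ correspond to each other.

Both sets are invariant under conjugation. Their common size $\tau$ satisfies $\tau\ge t\ge2$. The members of $\mathcal T_X$ contain $\tau|K|bs$ distinct simplicial elements, all outside $K$. Since $|X|-|K|=|K|bn$, we get
$$\tau s\le n. \tag{5}$$

**Step 3. On a prime side $(Z,L,f)$, some Sylow $q$-subgroup $S$ of $Z$ centralises $L$. With $w=|Z:LS|$, we have**
$$|S|\ \text{ divides }\ n-\nu,\qquad w\ \text{ divides }\ \tau s. \tag{6}$$

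Take one of the subgroups $L\times Q$, a Sylow $q$-subgroup $S\ge Q$, and a central subgroup $Q_0$ of $S$ of order $q$. By Step 2, $q\nmid|\operatorname{Aut}(L)|$, and both $Q$ and $Q_0$ are simplicial.

By (S1), $Q_0$ normalises $L$, and hence centralises it. So $L$ lies in the maximal cyclic subgroup containing $Q_0$. By (S1) again, $S$ normalises $L$, and hence centralises it.

By Lemma 1, $|S|$ divides $1+f\nu$. It also divides $1+fn$, and it is coprime to $f$. So it divides $n-\nu$.

The elements of order $q$ in members of $\mathcal T_Z$ form a union of conjugacy classes, of total size $\tau(q-1)=\tau fs$. Let $x$ be such an element. By (S2), every $q'$-element of $C_Z(x)$ lies in the maximal cyclic subgroup containing $x$. Thus $|C_Z(x)|_{q'}=|L|$, and $w$ divides the class size of $x$. So $w\mid\tau fs$. As $w$ divides $1+fn$, it is coprime to $f$, and (6) follows.

**Step 4. Exactly one side is prime.**

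If both were prime, then by (6) both $|X:K|$ and $|Y:K'|$ would divide $\tau s(n-\nu)$. By (4) and (5), this is a positive integer at most $n^2$, contradicting Lemma 4(b).

From now on, $(Z,L,f)$ is the prime side and $(Z^*,L^*,f^*)$ is the other. Put $j^*=1+f^*s$, which is composite. By Lemma 4(c),
$$e=|f-f^*|<\min(f,f^*). \tag{7}$$
In particular, $f^*<2f$ and $f\ge2$, so $q$ is odd.

**Step 5. The integer $\tau j^*$ divides $|Z^*:L^*|=1+f^*n$.**

It suffices to show that any two members $U,V$ of $\mathcal T_{Z^*}$ are conjugate. Let $r$ be the largest prime divisor of $j^*$. After conjugating, assume that $U_r$ and $V_r$ lie in one Sylow $r$-subgroup $P$.

If $r^2\mid j^*$, then $U_r$ and $V_r$ are rigid in $P$, by the definition of $\mathcal T_{Z^*}$. They are equal by Lemma 2.

Otherwise some prime $\ell<r$ divides $j^*$. Both $U_r$ and $U_\ell$ are simplicial. So $N_P(U_r)$ normalises $U_\ell$ by (S1), centralises it because $r>\ell$, and lies in $U$ by (S2). Hence $N_P(U_r)=U_r$, which gives $P=U_r=V_r$.

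In both cases $U=V$, because $U_r$ is simplicial.

**Step 6. The contradiction.**

By Step 5, $\gcd(w,\tau)$ divides both $|Z:L|$ and $|Z^*:L^*|$, so it divides $e$. Since $w\mid\tau s$, inequality (7) gives
$$w\le es<\min(q,j^*). \tag{8}$$
The number of Sylow $q$-subgroups of $Z$ divides $w$. Hence $S$ is normal in $Z$.

Let $1\ne y\in S$, and let $V$ be a maximal cyclic subgroup containing $L\langle y\rangle$. Since $t\ge2$, one of the subgroups $L\times Q$ differs from $V$. Both $Q$ and $V_q$ lie in $S$. As $q$ is odd, Lemma 3(a) shows that $q$ is the least prime divisor of $|V:L|$ and divides it exactly once. The $q'$-part of $|V:L|$ divides $w<q$. So $|V:L|=q$, and $V\in\mathcal T_Z$.

Thus the non-identity elements of $S$ are exactly the elements of order $q$ in members of $\mathcal T_Z$, and
$$|S|=1+\tau(q-1)=1+\tau fs.$$
Since $\tau\ge2$, we have $|S|\ge q^2$, and so $\tau>q$.

Now $1+fn=w(1+\tau fs)$. Hence $w=1+fk$ for some integer $k\ge0$, and $n=k+w\tau s$. Consequently
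$$1+f^*n=(1+f^*k)+w\tau(j^*-1). \tag{9}$$
By Step 5, $\tau$ divides $1+f^*k$. But
$$1+f^*k\le1+2fk<2w<2q<2\tau.$$
So $1+f^*k=\tau$. In particular, $k>0$ and $w>1$.

Dividing (9) by $\tau$ and using Step 5 once more gives $j^*\mid1+w(j^*-1)$. So $j^*\mid w-1$, which is impossible because $1<w<j^*$ by (8). ∎

## 5. Both quotients have prime exponent

By Proposition 5, every non-identity element of $X$ and of $Y$ is simplicial. Thus Lemma 3 applies with $K=1$, and the maximal cyclic subgroups form a non-trivial partition of each group. We use the following theorem of Suzuki [8].

> A finite group with a non-trivial partition and no non-trivial abelian normal subgroup is isomorphic to some $\mathrm{PSL}_2(p^h)$, $\mathrm{PGL}_2(p^h)$ or $\mathrm{Sz}(2^h)$.

In each of these groups, with $p$ the defining characteristic, every non-identity $p$-element has a $p$-group as its centraliser. So each has two maximal cyclic subgroups of coprime orders.

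**Proposition 6.** Both $X$ and $Y$ have prime exponent.

*Proof.* Call the set of all maximal cyclic subgroups of a given order a *type*. The types of $X$ and $Y$ correspond, by (3).

Suppose there is only one type. If its order in either group were composite, Lemma 3(b) would express that group as the union of the conjugates of a proper subgroup. This is impossible, so the proposition holds in this case. We now assume that there are at least two types and derive a contradiction.

**Step 1. In one of the two groups, the orders of all maximal cyclic subgroups have the same least prime divisor.**

In either group, suppose a prime divides the orders of two different types. By Sylow's theorem and Lemma 3(a), it is the least prime divisor of both. So "having non-coprime orders" is an equivalence relation on types, in each of $X$ and $Y$.

Suppose two types $T_1,T_2$ have coprime orders in both groups. Write $|X|=1+\beta n$. By (2), the members of $T_i$ contain $\beta s_i$ non-identity elements in $X$ and $\alpha s_i$ in $Y$, for some integer $s_i$ with $1\le s_i\le n$.

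If a prime $p$ does not divide the order of the type $T_i$ in $X$, then by (S2) no non-identity $p$-element centralises any of these elements. So $|X|_p$ divides $\beta s_i$, and hence $s_i$. It follows that $|X|$ divides $s_1s_2$. Likewise $|Y|$ divides $s_1s_2$. This contradicts Lemma 4(b) with $K=1$.

Thus any two types are equivalent in $X$ or in $Y$. If the union of two equivalence relations is the universal relation, then one of them is universal. This proves Step 1.

Let $Z$ be the group supplied by Step 1, let $Z^*$ be the other group, and let $q$ be the common least prime. Then $q$ is the least prime divisor of $|Z|$.

**Step 2. $Z$ has a normal maximal cyclic subgroup $U$ of index $q$, with $|U|>q$.**

If $Z$ is a $q$-group, it has a maximal cyclic subgroup of order greater than $q$. This subgroup is rigid, so Lemma 2 applies.

Assume that $Z$ is not a $q$-group. By Step 1 and Suzuki's theorem, $Z$ has a normal elementary abelian $r$-subgroup $N\ne1$ for some prime $r$.

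If $r\ne q$, choose a maximal cyclic subgroup $U$ with $U\cap N\ne1$. By (S1), $N$ normalises $U_q\neq1$, and it centralises $U_q$ because $r>q$. So $N\le U$ by (S2).

If $r=q$, choose a maximal cyclic subgroup $U$ whose $q'$-part $D$ is non-trivial. The group $N_0=C_N(U_q)$ is non-trivial and normalises $D$ by (S1). Thus $[N_0,D]\le N\cap D=1$, and $N_0\le U$ by (S2). Now $N$ centralises $N_0$, so it also normalises $D$. The same argument gives $N\le U$.

In both cases $U$ is not a $q$-group, and $U$ is normal by (S1). Every $q'$-element of $Z$ centralises $U_q$, because $q$ is the least prime divisor of $|Z|$. So every $q'$-element lies in $U$.

Let $E\le U$ have prime order different from $q$. Every $q$-element of $C_Z(E)$ lies in $U$ by (S2). Hence $C_Z(E)=U$, and $Z/U$ is a cyclic $q$-group.

Let $g$ be a $q$-element generating $Z$ modulo $U$, and let $z\in U$ have order $q$. Then $\langle g\rangle\cap U=1$, and $g$ centralises $z$. So $\langle g,gz\rangle$ is non-cyclic, while $(gz)^q=g^q$. Thus $g^q$ is non-simplicial, and $g^q=1$. This proves Step 2.

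**Step 3. The contradiction.**

Put $m=|U|$. Every element of $Z\setminus U$ has its $q$-th power in $U$, and so has order $q$. Besides $U$, there are therefore exactly $(qm-m)/(q-1)=m$ maximal cyclic subgroups, all of order $q$.

The corresponding subgroup $U^*$ of $Z^*$ is the only maximal cyclic subgroup of its order $m^*$, so it is normal. The other $m$ maximal cyclic subgroups have a common order $q^*$, and each maps injectively into $Z^*/U^*$.

Fix the image of one of them, and a coset generating that image. Each of the $m^*$ elements of this coset lies outside $U^*$ and has order divisible by $q^*$. So each generates one of the $m$ subgroups. Conversely, each of these subgroups with the given image contains exactly one element of the coset. Thus every image occurs exactly $m^*$ times, and $m^*\mid m$.

By (2), non-trivial closed subgroups of $X$ are strictly larger than their partners in $Y$. So $Z=X$. Now (3) gives $m^*\mid\beta-\alpha$, and (2) gives $q\equiv1\pmod\beta$. Hence $1<m^*<\beta<q$. This is impossible, because $m^*$ divides $m$, whose least prime divisor is $q$. ∎

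## 6. Proofs of the main results

*Proof of Theorem A.* Suppose $c=d$. Extend the graph isomorphism by any bijection between the cyclicisers. This gives an isomorphism of enhanced power graphs, under which corresponding intersections of maximal cyclic subgroups have equal orders. A cyclic group of order $m$ contains $\gcd(m,k)$ solutions of $x^k=1$. By inclusion–exclusion, $G$ and $H$ contain equally many solutions for every $k$. This proves (i).

Suppose $c<d$. By Proposition 6, $X$ has prime exponent $p$ and order $p^u$, and $Y$ has prime exponent $r$ and order $r^v$, where $u,v\ge2$. Equation (2) gives $c(p-1)=d(r-1)$, so $p>r$. Counting maximal cyclic subgroups gives the equation in (1), and its common value is at least $p+1\ge4$.

The cycliciser is central and cyclic. So $G$ is the direct product of its Sylow $p$-subgroup $P$ and a cyclic $p'$-group. Similarly, $H$ is the direct product of its Sylow $r$-subgroup $R$ and a cyclic $r'$-group.

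A non-cyclic group of prime-power order with non-trivial cycliciser has a unique subgroup of prime order, so it is generalised quaternion. If this applied to $P$ or $R$, then $X$ or $Y$ would be a non-cyclic two-generator group of exponent $2$. It would have only three maximal cyclic subgroups, a contradiction. Therefore $p\nmid c$, $r\nmid d$, $P\cong X$ and $R\cong Y$.

From $c(p-1)=d(r-1)$ we get $r\nmid p-1$, so $r$ is odd. Clearly $v>u$. If $u=2$, the equation in (1) would give $p=r+r^2+\dots+r^{v-1}$, which is not prime. This proves (ii).

Conversely, given a solution of (1), take
$$G=(C_p)^u\times C_{r-1},\qquad H=(C_r)^v\times C_{p-1}.$$
Both non-cyclic graphs are complete multipartite, with the same number of parts, each of size $(p-1)(r-1)$. However, $|H|-|G|=p-r\neq0$. ∎

*Proof of Corollary B.* Let $G$ be non-abelian simple and let $\Gamma_H\cong\Gamma_G$. Both groups in case (ii) of Theorem A are nilpotent, so case (i) holds. Thus $H$ has the same order and the same set of element orders as $G$. Vasil'ev, Grechkoseeva and Mazurov [9], completing work of Shi and others, proved that a finite group with the same order and the same set of element orders as a finite simple group is isomorphic to it. Hence $H\cong G$. ∎

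*Proof of Corollary C.* In case (ii), both groups are nilpotent and the graph is regular. In case (i), the orders are equal. Nilpotency is also preserved in that case, since a group $G$ is nilpotent exactly when it has $|G|_p$ elements of $p$-power order for every prime $p$. ∎

## 7. An application to non-commuting graphs

The non-commuting graph $\nabla_G$ has vertex set $G\setminus Z(G)$, with two elements adjacent when they do not commute. Abdollahi, Akbari and Maimani conjectured that it determines nilpotency; this is part of Kourovka Problem 16.1 (see [5]). They proved it for groups of equal order [1, Theorem 3.24].

Abdollahi and Shahverdi [3, Theorem 2.4] proved that $\nabla_G\cong\nabla_H$ implies $|G|=|H|$ when $G$ is nilpotent with at least two non-abelian Sylow subgroups, provided that $|Z(G)|\ge|Z(H)|$. The index comparison behind Lemma 4 removes this proviso, and applies to all direct products.

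**Theorem D.** Let $G=G_1\times G_2$, with $G_1$ and $G_2$ finite and non-abelian. If $\nabla_G\cong\nabla_H$, then $|G|=|H|$. In particular, if $G$ is nilpotent with non-abelian Sylow subgroups for at least two primes, then $H$ is nilpotent.

*Proof.* Put $z=|Z(G)|$, $z'=|Z(H)|$ and $\delta=z'-z$. Put $m_i=|G_i:Z(G_i)|$, and assume $m_1\le m_2$. The graph isomorphism matches each centraliser $K$ of a subset of $G$ with a centraliser $K'$ in $H$. This matching preserves intersections, and $|K'|=|K|+\delta$.

The subgroups $A=G_1Z(G)$ and $B=G_2Z(G)$ are centralisers with intersection $Z(G)$. Hence $|A'||B'|\le|H|z'$. Expanding gives $\delta z(m_1-1)(m_2-1)\ge0$, so $\delta\ge0$.

Suppose $\delta>0$. Choose a non-central $x\in G_1$, and put $K=C_G(x)$, $j=|G:K|$ and $j'=|H:K'|$. From $|K|(j-1)=|K'|(j'-1)$ we get $j>j'$ and
$$(j-1)\delta=|K'|(j-j')\ge|K'|.$$
As $\delta<z'$, this gives $j>|K'|/z'$.

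The subgroup $K'\cap A'$ properly contains $Z(H)$. So $|K\cap A|-z=|K'\cap A'|-z'\ge z'$, and therefore
$$|K'|>|K|=|K\cap A|\,m_2>z'm_2.$$
Thus $m_1>j>m_2$, a contradiction. Hence $\delta=0$ and $|G|=|H|$. The last assertion follows from [1, Theorem 3.24]. ∎
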